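\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ty}[3]{\binom{#3}{#1\ #2}}

\begin{document}

\title{An Algebraic Construction of Two Mirror Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror extensions of $L_{\fsl(10)}(2,0)$ and $L_{\fsl(28)}(2,0)$ found by Dong, Jiao and Xu are
constructed by formal calculus, without braiding matrices, conformal nets or tensor categories. The first
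extension comes from a linear solution of a Knizhnik--Zamolodchikov equation for $\fsl(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Mirror extensions were introduced by Xu \cite{Xu} for conformal nets: given a pair of mutual commutants, an
extension of one member produces an extension of the other. Dong, Jiao and Xu \cite{DJX} conjectured the same
for vertex operator algebras and established two cases. Their main theorem gives a vertex operator algebra
structure on
$$L_{\fsl(10)}(2,0)^e=L_{\fsl(10)}(2,0)\oplus L_{\fsl(10)}(2,\Lambda_3+\Lambda_7),$$
the mirror of $SU(2)_{10}\subset Spin(5)_1$. Their second example, the mirror of
$SU(2)_{28}\subset (G_2)_1$, is
\begin{align*}
L_{\fsl(28)}(2,0)^e={}&L_{\fsl(28)}(2,0)\oplus L_{\fsl(28)}(2,\Lambda_5+\Lambda_{23})\\
&\oplus L_{\fsl(28)}(2,\Lambda_9+\Lambda_{19})\oplus L_{\fsl(28)}(2,2\Lambda_{14}).
\end{align*}
We give an elementary proof of both results. We also prove that the algebras are simple, which distinguishes
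them from the extensions by an ideal of square zero.

The proof in \cite{DJX} continues products of intertwining operators analytically and compares the braiding
matrices of $SU(2)_N$ and $SU(N)_2$. It needs the crossing symmetry coming from quantum $6j$ symbols, and a
non-vanishing theorem for structure constants, obtained from conformal nets or by a case by case calculation.
The proofs found since are categorical. One combines the braid-reversing equivalence of Ostrik and Sun
\cite{OS} with the correspondence between extensions and commutative algebras \cite{HKL}. Lin \cite{Lin} proved
the general conjecture along these lines; see also \cite{CKM,Mc}. This route rests on the construction of
vertex tensor categories and on their rigidity \cite{Hu}. As noted in \cite{DJX}, the first example can also
be found as a coset in a framed holomorphic vertex operator algebra of Lam \cite{Lam}.

As in \cite{DJX}, we start from level-rank duality and look for a symmetric rational four point function. A
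four point function of the ambient lattice algebra has the form $G=\sum_l F_lH_l$, where $F_l$ belongs to
$\fsl(2)$ and solves the KZ equation, and $H_l$ belongs to $\fsl(N)$. If $R$ solves the dual KZ equation, then
each $F_l(R)$ is a constant $x_l$, so $G(R)=\sum_l x_lH_l$. If $R$ is rational and has the same symmetry as
$G$, this is the function we want. To find $R$ for $N=10$ we enlarge the root lattice $A_{19}$ to an odd
lattice, in which $\Lambda_3+\Lambda_7$ is paired with the five dimensional representation of $\fsl(2)$. The
solution is then
$$R=z_1v_1+z_2v_2+z_3v_3$$
for three invariant tensors $v_a$, and it is checked in one line. For $N=28$ the solutions come from a
dimension count.

Pairing with solutions of the dual KZ equation is a known way to write coset conformal blocks in physics. See
Lashkevich \cite[(3.7)]{La}, and Douglas \cite{Do} and Halpern and Obers \cite{HO} for the underlying
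factorization. Rational solutions of the KZ equation itself were related to the extensions of $SU(2)_{10}$ and
$SU(2)_{28}$ by Michel, Stanev and Todorov \cite{MST}. What we add is the enlarged lattice, the rational
solutions of the dual equation, and their use to prove locality as an identity of formal series. We quote only
the branching rules, the KZ equation and basic algebraic facts on vertex operator algebras and intertwining
operators. The inclusions in $Spin(5)_1$ and $(G_2)_1$ are not used.

The preliminaries, including the pairing argument, are in \S\ref{prelim}. The main theorem is proved in
\S\ref{ten}, and the uniqueness of that extension in \S\ref{uni}. The second example is treated in
\S\ref{twentyeight}, and \S\ref{comments} comments on the general case.

\section{Preliminaries}\label{prelim}

\subsection{Intertwining operators}

We use the definitions of \cite{FHL,LL} and write $z_{ab}=z_a-z_b$. The \emph{top} of an irreducible module is
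its lowest weight space. Three standard facts are needed.

\begin{itemize}
\item[(I1)] If $M^1,M^2$ are irreducible and $\cA\ne0$ has type $\ty{M^1}{M^2}{M^3}$, then $\cA(w,z)v\neq0$
for all nonzero $w,v$ \cite[Proposition 11.9]{DL}.
\item[(I2)] For tensor product modules over a tensor product of two vertex operator algebras, the space of
intertwining operators is the tensor product of the two corresponding spaces, provided one of these is finite
dimensional \cite[Theorem 2.10]{ADL}.
\item[(I3)] For a positive integer $k$, an intertwining operator among irreducible
$L_{\mathfrak g}(k,0)$-modules is determined by the $\mathfrak g$-homomorphism it induces on the tops
\cite{FZ}.
\end{itemize}

Suppose the modules have integral weights and carry nondegenerate symmetric invariant bilinear forms. For
$\cA$ of type $\ty{M^1}{M^2}{M^3}$, the formulas
\begin{gather*}
\cA^*(v,z)w=e^{zL(-1)}\cA(w,-z)v,\\
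(\cA^\dagger(w,z)a,b)=(a,\cA(e^{zL(1)}(-z^{-2})^{L(0)}w,z^{-1})b)
\end{gather*}
define intertwining operators of types $\ty{M^2}{M^1}{M^3}$ and $\ty{M^1}{M^3}{M^2}$, and
$\cA^{**}=\cA^{\dagger\dagger}=\cA$ \cite[\S\S5.4--5.5]{FHL}. We call $\cA$ \emph{skew-symmetric} if
$\cA^*=\cA$ and \emph{self-adjoint} if $\cA^\dagger=\cA$.

We abbreviate $\cA(w_1,z_1)\cB(w_2,z_2)$ to $\cA\cB$. A linear combination $\Phi$ of such products is
\emph{local} if for all $w_1,w_2$ there is $K\geq0$ with
$$z_{12}^K\,\Phi(w_1,z_1;w_2,z_2)=z_{12}^K\,\Phi(w_2,z_2;w_1,z_1).$$

Let $C$ be a simple vertex operator algebra and $M\not\cong C$ an irreducible module with integral weights,
both with forms as above. Put $\cS=Y_M^*$. By Schur's lemma, $\cS$ spans the intertwining operators of type
$\ty MCM$, and so $\cS^\dagger$ spans those of type $\ty MMC$. The following criterion is a variant of
\cite[\S5.6]{FHL}.

\begin{lem}\label{criterion}
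Let $\cY$ be a self-adjoint intertwining operator of type $\ty MMM$. Assume that $\cY$ and $\cS^\dagger$ are
skew-symmetric and that $\cS\cS^\dagger+\cY\cY$ is local. Then the $C$-module $C\oplus M$ is a simple vertex
operator algebra extending $C$, with
$$Y(w,z)(a+w')=\cS(w,z)a+\cS^\dagger(w,z)w'+\cY(w,z)w'\qquad(a\in C,\ w,w'\in M).$$
\end{lem}

\begin{proof}
The creation and translation properties are clear. The Jacobi identity for intertwining operators shows that
$Y(a,z)$, $a\in C$, is local with all the fields. By \cite[\S3.6]{LL} it remains to show, for $w_1,w_2\in M$,
that $D=z_{12}^K[Y(w_1,z_1),Y(w_2,z_2)]$ vanishes for large $K$.

Since $Y(w_1,z_1)Y(w_2,z_2)\vac=e^{z_2L(-1)}Y(w_1,z_{12})w_2$, skew-symmetry gives $D\vac=0$. For $a\in C$ and
large $n$ we then have $(z_1-z)^n(z_2-z)^nDY(a,z)\vac=0$, and setting $z=0$ gives $Da=0$. The fields $Y(w,z)$
are self-adjoint on $C\oplus M$, so taking adjoints in this result shows that $D$ has no component in $C$ when
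$K$ is large. The remaining component of $D$, from $M$ to $M$, vanishes by hypothesis.

A nonzero ideal contains $C$ or $M$. If it contains $M$, it contains $C$ because $\cS^\dagger\neq0$. So the
algebra is simple.
\end{proof}

\subsection{Affine vertex operator algebras}

From now on $(N,j)$ is $(10,2)$ or $(28,5)$. Put $\kappa=N+2$, $m=N/2$ and $\epsilon=(-1)^m$. Let $E_l$ be the
irreducible $\fsl(2)$-module of dimension $2l+1$. For integers $0\le l\le m$ set
$$U_l=L_{\fsl(2)}(N,2l),\qquad W_l=L_{\fsl(N)}(2,\Lambda_l+\Lambda_{N-l}),\qquad h_l=l(l+1)/\kappa,$$
where $\Lambda_0=\Lambda_N=0$. The lowest weights of $U_l$ and $W_l$ are $h_l$ and $l-h_l$. They are integers
in exactly the following cases.
$$
\begin{array}{c|cc|cccc}
 &\multicolumn{2}{c|}{N=10}&\multicolumn{4}{c}{N=28}\\ \hline
l&0&3&0&5&9&14\\
h_l&0&1&0&1&3&7\\
l-h_l&0&2&0&4&6&7
\end{array}
$$
Also $2h_j$ is an integer, and $(-1)^{2h_j}=\epsilon$. Each $W_l$ is self-dual. Its invariant form is
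symmetric, because its top is an orthogonal representation of $\fsl(N)$.

\begin{lem}\label{fusion}
All fusion rules among irreducible $W_0$-modules are at most $1$.
\end{lem}

\begin{proof}
Twisting $M^2$ and $M^3$ by the same coweight preserves the fusion rule of type $\ty{M^1}{M^2}{M^3}$
\cite[Proposition 2.4]{Li2}. These twists act on highest weights by the rotations of the affine Dynkin diagram.
At level $2$ we may therefore assume that the top of $M^2$ is an exterior power of $\C^N$. Now apply (I3) and
Pieri's rule.
\end{proof}

\begin{lem}\label{selfadj}
Let $M=W_3$ if $N=10$, and $M=W_5\oplus W_9$ if $N=28$. If $\cA$ is skew-symmetric of type $\ty MMM$ and
$\cA^\dagger\in\C\cA$, then $\cA$ is self-adjoint.
\end{lem}

\begin{proof}
By (I3), $\cA$ is determined by the trilinear form $(w_3,\cA(w_1,1)w_2)$ on the tops of the summands of $M$.
These tops have even weights and are killed by $L(1)$, so $*$ and $\dagger$ act on the form as the
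transpositions $(12)$ and $(23)$. In a one dimensional representation of $S_3$ they act by the same scalar.
\end{proof}

\subsection{Level-rank duality}

Let $V=V^0\oplus V^1$ be the lattice vertex superalgebra of $A_{2N-1}\cup(A_{2N-1}+\varpi)$, where $\varpi$ is
the $N$-th fundamental weight of $\fsl(2N)$. The second coset has minimal norm $m$. Thus $V^1$ is odd for
$N=10$ and even for $N=28$. The branching rules \cite{ABI,Ha}, in the form stated in
\cite[Theorem 4.1]{OS}, are
\begin{equation}\label{branch}
V^0=\bigoplus_{l=0}^mU_l\otimes W_l,\qquad V^1=\bigoplus_{l=0}^mU_l\otimes W_{m-l}.
\end{equation}
So $V=\bigoplus_lU_l\otimes M_l$, where $M_l=W_l\oplus W_{m-l}$ is a module for the commutant $M_0$ of $U_0$.
Define
\begin{align*}
C&=W_0,& M&=W_3\subset M_2&&\text{if }N=10,\\
C&=M_0=W_0\oplus W_{14},& M&=M_5=W_5\oplus W_9&&\text{if }N=28.
\end{align*}
The fields of $U_j\otimes M$ are mutually local with sign $\epsilon$.

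The intertwining operators of type $\ty{U_j}{U_l}{U_p}$ are the multiples of one operator $\cI_l^p$, which is
nonzero exactly when $|j-l|\le p\le\min(j+l,N-j-l)$ \cite{TK,FZ}. By (I2) there are intertwining operators
$\cY_l^p$ of $C$-modules, of type $\ty{M}{M_l}{M_p}$, such that
\begin{equation}\label{factor}
Y(u\otimes w,z)|_{U_l\otimes M_l}=\sum_p\cI_l^p(u,z)\otimes\cY_l^p(w,z)\qquad(u\in U_j,\ w\in M).
\end{equation}
We take $\cY_l^p=0$ if $\cI_l^p=0$. We always restrict $\cY_j^l$ to $M\otimes M$ and $\cY_0^j$ to
$M\otimes C$.

\begin{lem}\label{basic}
{\rm(a)} $\cY_0^j$ and $\cY_j^0$ are nonzero, of types $\ty MCM$ and $\ty MMC$.

{\rm(b)} If $h_l\in\Z$, then $\cY_j^l$ is skew-symmetric.
\end{lem}

\begin{proof}
(a) The types are read off from \eqref{branch}. The creation property gives $\cY_0^j\ne0$. The lowest weight
space of $V^1$ has the basis $e^\alpha$, with $\alpha$ of norm $m$. On this space the coefficient of
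$z^{-m}\vac$ in $Y(a,z)b$ is a nondegenerate $\fsl(2)$-invariant pairing. It stays nondegenerate on the
$E_j$-isotypic part, which is the top of $U_j\otimes W_{m-j}\subset U_j\otimes M$. Hence $\cY_j^0\neq0$.

(b) We may assume $l\le2j$. For $u_1,u_2\in E_j$, project the identity
$$Y(u_1\otimes w_1,z)(u_2\otimes w_2)=\epsilon\, e^{zL(-1)}Y(u_2\otimes w_2,-z)(u_1\otimes w_1)$$
to $E_l\otimes M_l$. The top component of $\cI_j^l(u_1,z)u_2$ is $z^{h_l-2h_j}\pi(u_1,u_2)$, where $\pi\ne0$
and $\pi(u_2,u_1)=(-1)^l\pi(u_1,u_2)$. So $(\cY_j^l)^*=(-1)^{l-h_l}\cY_j^l$, and $l-h_l$ is even by the table.
\end{proof}

\subsection{The KZ equation and its dual}

For $j\le p\le2j$ let $T_p=(E_j^{\otimes3}\otimes E_p^*)^{\fsl(2)}$, with $S_3$ permuting the first three
factors. Let $\Omega_{ab}$ be the action on factors $a$ and $b$ of
$J^+\otimes J^-+J^-\otimes J^++\frac12J^0\otimes J^0$, where $J^+,J^0,J^-$ is the standard basis of
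$\fsl(2)$. The space $T_p$ has a basis $e_l$, $p-j\le l\le 2j$, in which factors $2$ and $3$ are coupled to
$E_l$. The Clebsch--Gordan rule and the Casimir eigenvalues give
\begin{equation}\label{casimir}
\begin{gathered}
(23)e_l=(-1)^le_l,\qquad \Omega_{23}e_l=\kappa(h_l-2h_j)e_l,\\
\Omega_{12}+\Omega_{13}+\Omega_{23}=\kappa(h_p-3h_j).
\end{gathered}
\end{equation}

The matrix coefficients $\langle u_4,\cI_l^p(u_1,z_1)\cI_j^l(u_2,z_2)u_3\rangle$, for $u_1,u_2,u_3\in E_j$ and
$u_4\in E_p^*$, define a formal series
$$F_l=\sum_{i\ge0}F_{l,i}\,z_1^{h_p-h_j-h_l-i}z_2^{h_l-2h_j+i},\qquad F_{l,i}\in T_p^*.$$
The subspace of $U_l$ of weight $h_l+i$ contains $E_n$ only if $|n-l|\le i$. With (I3) this gives
\begin{equation}\label{support}
F_{l,i}(e_n)=0\ \text{ if }|n-l|>i,\qquad F_{l,0}(e_l)\neq0\ \text{ if }\cI_l^p,\cI_j^l\ne0 .
\end{equation}
As a formal series, $F_l$ satisfies the KZ equation \cite{KZ,TK,EFK}
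$$\kappa\,\partial_aF_l=F_l\circ\sum_{b\neq a}\frac{\Omega_{ab}}{z_{ab}}\qquad(a=1,2).$$
Here $b$ runs over $\{1,2,3\}$, we set $z_3=0$, and rational functions are expanded in powers of $z_2/z_1$.
The \emph{dual equation} for a $T_p$-valued function $R(z_1,z_2,z_3)$ is
\begin{equation}\label{dual}
\nabla_aR:=\kappa\,\partial_aR+\sum_{b\ne a}\frac{\Omega_{ab}}{z_{ab}}R=0\qquad(a=1,2,3).
\end{equation}
We let $S_3$ act on such functions by permuting tensor factors and variables together. Put
$\Delta=z_{12}z_{13}z_{23}$.

\begin{prop}\label{pairing}
Let $R\in T_p\otimes\C[z_1,z_2,z_3,\Delta^{-1}]$ satisfy \eqref{dual} and $(12)R=\epsilon R$. Then
$x_l=F_l(R(z_1,z_2,0))$ is a constant, which is zero unless $h_l\in\Z$, and $\sum_lx_l\,\cY_l^p\cY_j^l$ is
local.
\end{prop}

\begin{proof}
The two differential equations give $\partial_1x_l=\partial_2x_l=0$. The exponents of $z_2$ in $x_l$ lie in
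$h_l+\Z$, so $x_l=0$ unless $h_l\in\Z$.

Fix $w_1,w_2,w_3\in M$ and $w_4\in M_p'$, and regard
$$G=\langle u_4\otimes w_4,\,Y(u_1\otimes w_1,z_1)Y(u_2\otimes w_2,z_2)(u_3\otimes w_3)\rangle$$
as a $T_p^*$-valued series. By \eqref{factor},
$$G=\sum_lF_lH_l,\qquad H_l=\langle w_4,\cY_l^p(w_1,z_1)\cY_j^l(w_2,z_2)w_3\rangle.$$
By locality in $V$ there is an even $K$, depending only on $w_1,w_2$ and $R$, with two properties. Both
$z_{12}^KG$ and $z_{12}^KR(z_1,z_2,0)$ are Laurent polynomials, and the exchange of $(w_1,z_1)$ with
$(w_2,z_2)$ changes each of them by $\epsilon$ times the transposition of the first two tensor factors. Their
pairing is therefore unchanged by this exchange. It equals $z_{12}^{2K}\sum_lx_lH_l$.
\end{proof}

\section{The extension of $L_{\fsl(10)}(2,0)$}\label{ten}

In this section $N=10$, $\kappa=12$, $j=p=2$ and $\epsilon=-1$.

\begin{thm}\label{main}
The module $L_{\fsl(10)}(2,0)\oplus L_{\fsl(10)}(2,\Lambda_3+\Lambda_7)$ has the structure of a simple vertex
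operator algebra extending $L_{\fsl(10)}(2,0)$.
\end{thm}

\subsection{A linear solution}

Let $v_1=e_3\in T_2$, and let $v_2,v_3$ be its images under the cyclic permutations taking $1$ to $2$ and to
$3$. By \eqref{casimir}, $\sigma v_a=\operatorname{sgn}(\sigma)v_{\sigma(a)}$ for $\sigma\in S_3$, and
$$\Omega_{23}v_1=\Omega_{13}v_2=\Omega_{12}v_3=0,\qquad\Omega_{12}+\Omega_{13}+\Omega_{23}=-12.$$

\begin{lem}\label{linear}
The function $R=z_1v_1+z_2v_2+z_3v_3$ is an alternating solution of \eqref{dual}, and $x_0\ne0$.
\end{lem}

\begin{proof}
Both $R$ and $v_1+v_2+v_3$ are alternating. Since $\bigwedge^3E_2\cong\bigwedge^2E_2=E_1\oplus E_3$ does not
contain $E_2$, we have $v_1+v_2+v_3=0$. Hence $R=z_{12}v_1+z_{32}v_3=z_{13}v_1+z_{23}v_2$, and
$$\nabla_1R=(12+\Omega_{12}+\Omega_{13})v_1=-\Omega_{23}v_1=0 .$$
The other two equations follow by symmetry.

By \eqref{support}, $x_0=F_{0,0}(v_2)+F_{0,1}(v_1)=F_{0,0}(v_2)$. Identify $E_2^*$ with $E_2$. Up to nonzero
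scalars, $F_{0,0}$ contracts factor $1$ with $4$ and factor $3$ with $2$, while $v_2$ is the projection of
$E_2\otimes E_2$ onto $E_3$, read as a map from the factors $(4,2)$ to the factors $(1,3)$. So $x_0$ is a
nonzero multiple of the trace of this projection, which is $7$.
\end{proof}

\subsection{The vertex operators}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pairing} and Lemma \ref{linear},
$$x_0\,\cY_0^2\cY_2^0+x_3\,\cY_3^2\cY_2^3$$
is local and $x_0\neq0$. By Lemma \ref{basic} the first term is a nonzero multiple of $\cS\cS^\dagger$, and
both $\cS^\dagger$ and $\cA=\cY_2^3$ are skew-symmetric. The second term passes from $V^1$ to $V^0$ and back,
so by \eqref{branch} both of its factors have type $\ty{W_3}{W_3}{W_3}$. By Lemma \ref{fusion} this term is a
multiple of $\cA\cA$, and $\cA^\dagger\in\C\cA$; both statements are trivial if $\cA=0$. Thus $\cA$ is
self-adjoint by Lemma \ref{selfadj}, and $\cS\cS^\dagger+c^2\cA\cA$ is local for some $c\in\C$. Apply Lemma
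\ref{criterion} with $\cY=c\cA$.
\end{proof}

\section{Uniqueness of the extension of $L_{\fsl(10)}(2,0)$}\label{uni}

We keep the notation of \S\ref{ten}. The next lemma shows that $\cY\neq0$. Consequently products of elements
of $W_3$ have nonzero components in both $W_0$ and $W_3$, and the extension is not a simple current extension.

\begin{lem}\label{nonlocal}
The product $\cS\cS^\dagger$ is not local.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{criterion} makes $W_0\oplus W_3$ a vertex operator algebra in which $Y(w,z)w'$ lies in
$W_0((z))$ for $w,w'\in W_3$. The weights
$$\lambda=(1,1,1,-1,-1,-1,0,0,0,0),\qquad\mu=(0,0,0,0,1,1,1,-1,-1,-1)$$
are extremal in the top of $W_3$. Choose nonzero vectors $w_{\pm\lambda},w_{\pm\mu}$ of the indicated weights
in this top. The rational function
$$f(z)=(w_{-\mu},Y(w_\lambda,z)Y(w_{-\lambda},1)w_\mu)$$
has no poles outside $0,1,\infty$. Its pole at $1$ has order exactly $4$, since
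$(w_\lambda,w_{-\lambda})(w_\mu,w_{-\mu})\ne0$.

A vector in $W_0$ of $\fsl(10)$-weight $\nu$ has conformal weight at least $\frac12\sum_i|\nu_i|$. This bound
is $4$ for $\lambda+\mu$ and $6$ for $\lambda-\mu$. Hence $Y(w_\lambda,z)w_\mu\in W_0[[z]]$ and
$Y(w_\lambda,z)w_{-\mu}\in z^2W_0[[z]]$. The first inclusion shows that $f$ is regular at $0$. The second, with
the invariance of the form, gives $f=O(z^{-6})$ at $\infty$. So $(z-1)^4f$ is a nonzero polynomial vanishing at
$\infty$, which is absurd.
\end{proof}

\begin{thm}
The simple extension in Theorem \ref{main} is unique up to isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{fusion}, the vertex operator of any extension restricts on $W_3\otimes W_3$ to
$a\cS^\dagger+b\cY$ for some $a,b\in\C$. Simplicity forces $a\ne0$. Both $a\cS\cS^\dagger+b^2\cY\cY$ and
$\cS\cS^\dagger+\cY\cY$ are local, so $a=b^2$ by Lemma \ref{nonlocal}. The map which is $1$ on $W_0$ and $b$ on
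$W_3$ is then an isomorphism onto the algebra of Theorem \ref{main}.
\end{proof}

\section{The extension of $L_{\fsl(28)}(2,0)$}\label{twentyeight}

Now $N=28$, $\kappa=30$, $j=5$ and $\epsilon=1$.

\begin{thm}\label{second}
The module $L_{\fsl(28)}(2,0)^e=W_0\oplus W_5\oplus W_9\oplus W_{14}$ has the structure of a simple vertex
operator algebra extending $L_{\fsl(28)}(2,0)$.
\end{thm}

We apply Proposition \ref{pairing} twice, with $p=5$ and with $p=9$.

\subsection{Two rational solutions}

Let $S^d$ be the space of translation invariant homogeneous polynomials of degree $d$ in three variables. It
has dimension $d+1$. A transposition has trace $1$ or $0$ on it, for $d$ even or odd, and a $3$-cycle has
trace $1,-1,0$ for $d\equiv0,1,2\pmod3$. Give $T_p$ the inner product coming from $SU(2)$, for which the
$\Omega_{ab}$ are self-adjoint and the $e_l$ are orthogonal.

\begin{lem}\label{racah}
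{\rm(a)} $T_p\cong S^{15-p}$ as an $S_3$-module.

{\rm(b)} In the basis $e_l$, the matrix of $\Omega_{12}$ is tridiagonal, and all entries adjacent to the
diagonal are nonzero.

{\rm(c)} The alternating vectors of $T_5$ form a line $\C s$, and $s$ has a nonzero $e_5$-component.
\end{lem}

\begin{proof}
Realize $E_5$ on the polynomials in $y$ of degree at most $10$, with $J^+=\partial$, $J^0=10-2y\partial$ and
$J^-=10y-y^2\partial$. The highest weight vectors of weight $2p$ in $E_5^{\otimes3}$ form $S^{15-p}$, which
proves (a). In this model $\Omega_{12}=50-10y_{12}(\partial_1-\partial_2)-y_{12}^2\partial_1\partial_2$, so
$$\Omega_{12}\,y_{12}^ay_{23}^b=\big((10-a)(11-a)-60\big)y_{12}^ay_{23}^b+(10-a)b\,y_{12}^{a+1}y_{23}^{b-1}.$$
The same formula with $y_1$ and $y_3$ exchanged shows that the multiples of $y_{23}^b$ are spanned by the $e_l$
with $l\le10-b$. Hence, for $l<10$, the vector $\Omega_{12}e_l$ is a nonzero multiple of $e_{l+1}$ plus terms
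of lower index. Self-adjointness gives (b).

The first claim of (c) follows from the character of $S^{10}$. Let $[\ ,\ ]$ be a nonzero equivariant product
on $E_5$; it is antisymmetric. By self-duality, $e_5$ corresponds to the map $[u_1,[u_2,u_3]]$. If $e_5$ were
orthogonal to $s$, its antisymmetrization would vanish. Then $E_5$ would be a perfect Lie algebra on which
$\fsl(2)$ acts irreducibly by derivations. Its radical would be a proper submodule, hence zero. All
derivations would be inner, and $\fsl(2)$ would be a submodule of $E_5$, which is false.
\end{proof}

\begin{prop}\label{solutions}
For $p=5$ and $p=9$, equation \eqref{dual} has an $S_3$-invariant solution $R$ such that $\Delta R$ is a
polynomial, with $x_0\neq0$ if $p=5$ and $x_5\neq0$ if $p=9$.
\end{prop}

\begin{proof}
Let $\cP_d$ be the space of alternating elements of $T_p\otimes S^d$, where $S^d$ is taken in the variables
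$z_a$. Put $k=6-h_p$. By Lemma \ref{racah}(a) and the traces above,
$$
\begin{array}{c|c|c|c}
p&k&\dim\cP_k&\dim\cP_{k+1}\\ \hline
5&5&66/6=11&(77-3-2)/6=12\\
9&3&(28+2)/6=5&(35-3-2)/6=5
\end{array}
$$
For $P\in\cP_k$ set $R=P/\Delta$. This function is $S_3$-invariant, translation invariant and homogeneous of
degree $3-h_p$. By \eqref{casimir}, $\sum_a\nabla_aR=\sum_az_a\nabla_aR=0$. Therefore
$$Q(P):=\Delta z_{12}z_{13}\nabla_1R=\Delta z_{21}z_{23}\nabla_2R=\Delta z_{31}z_{32}\nabla_3R .$$
This is an alternating polynomial, so we have a linear map $Q:\cP_k\to\cP_{k+1}$. Its kernel gives solutions
of \eqref{dual}.

Write $r(\xi)=R(1,\xi,0)=\sum_{i\ge-1}r_i\xi^i$. Then
\begin{equation}\label{recursion}
\begin{gathered}
Q(P)(1,\xi,0)=-\xi(1-\xi)^2\sum_{i\geq-1}q_i\xi^i,\\
q_i=(30i+\Omega_{23})r_i-\Omega_{12}\sum_{n<i}r_n .
\end{gathered}
\end{equation}
The operator $30i+\Omega_{23}$ multiplies $e_l$ by $30(i+h_l-2)$. This number vanishes only for
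$(i,l)=(-1,9),(1,5),(2,0)$. Let $T^{\ge l}$ be the span of the $e_n$ with $n\ge l$.

\emph{Existence.} The vector $Q(P)(1,0,0)=-q_{-1}$ has no $e_9$-component. On the other hand, the sum of the
cyclic permutations of $z_{12}z_{13}(z_{12}+z_{13})^{k-1}e_9$ lies in $\cP_{k+1}$ and takes the value
$2^{k-1}e_9$ at $(1,0,0)$. So the image of $Q$ lies in a hyperplane of $\cP_{k+1}$. For $p=9$ this proves
$\ker Q\neq0$.

For $p=5$ the hyperplane has dimension $11$ and contains $\Delta^2s$. Hence $Q(P)=c\Delta^2s$ for some
$P\ne0$ and $c\in\C$. Then $q_{-1}=q_0=0$ and $q_1=-cs$. By \eqref{recursion} and Lemma \ref{racah}(b),
$r_{-1}\in\C e_9$ and $r_0\in T^{\ge8}$, so $q_1$ has no $e_5$-component. Lemma \ref{racah}(c) gives $c=0$.

\emph{Non-vanishing.} Let $0\ne P\in\ker Q$. The equations $q_i=0$ give
$$r_{-1}\in \C e_9,\qquad r_0\in T^{\ge8},\qquad r_1\in T^{\ge7}+\C e_5,$$
and also $r_2\in T^{\ge4}+\C e_0$ if $p=5$. We have $x_l=\sum_{i\ge0}F_{l,i}(r_{2-h_l-i})$. By
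\eqref{support}, $x_5$ is a nonzero multiple of the $e_5$-component of $r_1$. Likewise, for $p=5$, $x_0$ is a
nonzero multiple of the $e_0$-component of $r_2$.

Suppose that $p=5$ and $x_0=0$, or that $p=9$ and $x_5=0$. Induction gives $r_i\in T^{\ge6-i}$ for all $i$ in
the first case, and $r_i\in T^{\ge8-i}$ in the second. In both cases the component of $r$ along the lowest
basis vector $e_{p-5}$ is $O(\xi^{k+1})$. It vanishes, because $\xi(1-\xi)r$ is a polynomial of degree at most
$k$. Now the equation
$$\Omega_{12}r=(1-\xi)(30r'+\xi^{-1}\Omega_{23}r)$$
and Lemma \ref{racah}(b) show successively that all components of $r$ vanish. This contradicts $P\neq0$.
\end{proof}

\subsection{The vertex operators}

We first check that $C=M_0$ and $M=M_5$ fit the setting of Lemma \ref{criterion}. Apply (I1) to the simple
vertex operator algebra $V$. It shows that $W_{14}\subset C$ maps each summand of $M_l$ nontrivially into the
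other. So $C$ is simple, and $M_5$ and $M_9$ are irreducible. The algebra $C$ has a nondegenerate symmetric
invariant form, since its weight zero space is $\C\vac$ and $L(1)$ kills its weight one space \cite{Li1}. The
adjoint of $\cY_5^0\neq0$ has type $\ty{M}{C}{M'}$, so $M\cong M'$. The resulting form on $M$ is symmetric,
since it is so on the orthogonal summands $W_5$ and $W_9$.

Next, $M_9\cong M$. Indeed, a nonzero $v\in U_{14}\otimes\vac\subset V^1$ is killed by the operator $L(-1)$ of
$C$, so $Y(v,z)$ commutes with $C$ \cite[\S5]{FZ}. By (I1) and \eqref{branch}, it maps $U_5\otimes W_5$
nontrivially into $U_9\otimes W_5$. One of its matrix coefficients is thus a nonzero $C$-homomorphism
$M_5\to M_9$. We use it to identify the two modules.

Grade $M$ with $W_5$ even and $W_9$ odd. Call an intertwining operator of $C$-modules of type $\ty MMM$
\emph{even} if it respects this grading and \emph{odd} if it reverses it. By (I1) such an operator is
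determined by its restriction to $W_5\otimes W_5$. By Lemma \ref{fusion}, the even operators and the odd
operators each form a space of dimension at most one. Both spaces are stable under $\dagger$. By
\eqref{branch}, $\cE=\cY_5^5$ and $\cY_9^9$ are even, while $\cO=\cY_5^9$ and $\cY_9^5$ are odd. Lemmas
\ref{basic} and \ref{selfadj} show that $\cS^\dagger,\cE,\cO$ are skew-symmetric and that $\cE,\cO$ are
self-adjoint.

\begin{lem}\label{cross}
The combination $\cO\cE+\cE\cO$ is local.
\end{lem}

\begin{proof}
We may assume $\cE,\cO\ne0$. Propositions \ref{pairing} and \ref{solutions}, with $p=9$, show that
$\Phi=\cO\cE+\beta\,\cE\cO$ is local for some $\beta\in\C$. Taking adjoints, so is
$\Phi^\dagger=\beta\,\cO\cE+\cE\cO$. We prove $\beta=1$ by comparing their leading poles.

By (I3) there are $w_1,w_2$ in the top of $W_5$ with $\cE(w_1,z)w_2=z^{-4}v+\cdots$ and $v\neq0$. The vector
$v$ lies in the top of $W_5$ and is symmetric in $w_1,w_2$. We claim that every local
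$\Psi=\alpha\,\cO\cE+\alpha'\cE\cO$ satisfies
\begin{equation}\label{pole}
\lim_{z_1\to z_2}z_{12}^4\,(w_4,\Psi(w_1,z_1;w_2,z_2)w_3)=\alpha\,(w_4,\cO(v,z_2)w_3)
\end{equation}
for all $w_3,w_4\in M$, the limit being that of a rational function.

The series $(w_4,\Psi(w_1,z_1;w_2,z_2)e^{z_3L(-1)}w_3)$ represents a rational function. For arbitrary
$w_a\in M$, this function is symmetric in the first two pairs $(w_a,z_a)$ by locality, and in the last two by
skew-symmetry. So it is also represented by
\begin{multline*}
\alpha\,(w_4,\cO(w_3,z_3)e^{z_2L(-1)}\cE(w_1,z_{12})w_2)\\
+\alpha'(w_4,\cE(w_3,z_3)e^{z_2L(-1)}\cO(w_1,z_{12})w_2).
\end{multline*}
For our $w_1,w_2$ we have $\cO(w_1,z)w_2\in z^{-2}W_9[[z]]$, so only the first term contributes to the limit.
The skew-symmetry of $\cO$ and the substitution $z_3=0$ give \eqref{pole}.

By self-adjointness,
$$(w_4,\Phi(w_1,z_1;w_2,z_2)w_3)=(z_1z_2)^{-8}(w_3,\Phi^\dagger(w_2,z_2^{-1};w_1,z_1^{-1})w_4).$$
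Multiply by $z_{12}^4=(z_1z_2)^4(z_2^{-1}-z_1^{-1})^4$ and apply \eqref{pole} to both sides. We obtain
$$(w_4,\cO(v,z)w_3)=\beta z^{-8}(w_3,\cO(v,z^{-1})w_4)=\beta\,(w_4,\cO(v,z)w_3).$$
Since $\cO(v,z)\neq0$ by (I1), we conclude that $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Propositions \ref{pairing} and \ref{solutions}, with $p=5$,
$$x_0\,\cY_0^5\cY_5^0+x_5\,\cY_5^5\cY_5^5+x_9\,\cY_9^5\cY_5^9$$
is local and $x_0\ne0$. The first term is a nonzero multiple of $\cS\cS^\dagger$, and the other two are
multiples of $\cE\cE$ and $\cO\cO$. Hence $\cS\cS^\dagger+a^2\cE\cE+b^2\cO\cO$ is local for some $a,b\in\C$.
Put $\cY=a\cE+b\cO$. By Lemma \ref{cross}, $\cS\cS^\dagger+\cY\cY$ is local, and Lemma \ref{criterion} applies
to $C\oplus M$.
\end{proof}

\section{Comments on the general case}\label{comments}

The proof of Proposition \ref{pairing} uses only locality in the ambient algebra and the KZ equation for one
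member of a commuting pair. The part special to our two examples is the construction of $R$. We do not know an
equally direct way to produce $R$ from an arbitrary extension, so the argument does not replace the categorical
proof of the general conjecture \cite{Lin}. We have not considered the rationality of the two extensions, or
the uniqueness of the second.

\end{document}
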